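# The Onset of Composite Periodic Orbits in Fermi–Pasta–Ulam–Tsingou Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $q$-breather is a periodic orbit of a Fermi–Pasta–Ulam–Tsingou (FPUT) chain that continues a single normal mode. Karve, Rose and Campbell observed numerically that the lowest $q$-breather gives rise to "composite" periodic orbits when it resonates with a higher mode. We prove that these orbits exist in every sufficiently long fixed-end chain whose potential has a cubic term $\alpha\ne0$, and we determine their onset energy $E_*$ up to a factor $1+o(1)$. Below $E_*$ the breather continues uniquely from the linear limit. Above $E_*$ there are orbits whose long-wave part keeps the energy $E_*$, while the excess goes to the resonant modes. For $N$ particles we show that $E_*\alpha^2\le CN^{-9/4}$, and that for almost all $N$ the onset is bounded below by a power of $N$. It therefore tends to zero, but not exponentially, as the numerics had suggested. The results also hold for the Toda lattice, where composite orbits were thought to be absent.

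> **As energy is added to the longest standing wave of a nonlinear chain, its frequency rises until an overtone meets the frequency of a short wave. Computations on short chains show new periodic motions appearing at that point. We prove that this happens in all long chains with a cubic interaction, and give a formula for the energy at which it first occurs. The formula combines a periodic wave of the Korteweg–de Vries equation with one arithmetic property of the linear frequencies.**

## I. INTRODUCTION

Energy placed in the longest mode of an FPUT chain remains in a few modes for a long time [1]. One explanation uses the Korteweg–de Vries (KdV) equation [2]. Bambusi and Ponno made it rigorous at energies of order $N^{-3}$ [3], and recently used the Toda integrals to control packets at small energies independent of $N$ [4]. Both results concern finite times. Exact solitary and cnoidal travelling waves near the KdV limit were constructed in Refs. [5,6], but these do not satisfy fixed boundary conditions.

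A second explanation uses $q$-breathers [7]. Lyapunov's theorem provides them for each $N$ in an unspecified range of small energies. Penati and Flach [8] traced the peaks in their spectra to near-resonances between a multiple $m\Omega_1$ of the breather frequency and a linear frequency $\omega_k$. They noted that the peaks require $m+k$ to be even and $k\gtrsim N^{2/3}$. Their perturbation series does not pass through a resonance.

Karve, Rose and Campbell [9] followed the breather through such resonances numerically and discovered composite periodic orbits, which share their energy between mode 1 and mode $k$. They reported that the first bifurcation in the $\alpha$-model occurs at a nonlinearity that decreases exponentially with $N$. They speculated that composite orbits occur at all nonlinearities as $N\to\infty$, and concluded that the Toda lattice has none. We know of no proof that these orbits exist in long chains.

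Here we give such a proof and find the onset energy. We confirm that the onset tends to zero, and correct both the exponential law and the statement about the Toda lattice. The main step is an estimate that separates a KdV wave from all other harmonics without any Diophantine assumption. Its norm is modelled on Bourgain's [10], which has been used for the FPUT initial value problem [11]. Nearly coincident resonances are handled by a minimization in the spirit of bifurcation theory for potential operators [12].

Section II sets up the model and its resonances, and Sec. III reviews the cnoidal wave and places it on the lattice. Section IV contains the main estimate and the construction of the $q$-breather. The principal results are in Sec. V, and Sec. VI lists open problems. Two appendices treat the linearized KdV equation and the counting of near-resonances.

## II. THE FPUT MODEL

We consider

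$$H=\sum_{j=1}^N\tfrac12\dot q_j^2+\sum_{j=0}^NV(q_{j+1}-q_j),\qquad q_0=q_{N+1}=0,$$

where $V$ is $C^4$ near zero and $V(r)=\frac12r^2+\frac\alpha3r^3+O(r^4)$ with $\alpha\neq0$. This includes the $\alpha$-model, the $\alpha$–$\beta$ model and the Toda lattice. We rescale $q$ so that $\alpha=1$. **Every energy $E$ below thus stands for $E\alpha^2$.** Put

$$n=N+1,\qquad\theta=\frac\pi{2n},\qquad\omega_k=2\sin(|k|\theta),\qquad F_k=\frac{\omega_k}{\omega_1}.$$

Extend the strains $r_j=q_{j+1}-q_j$ by $r_{-1-j}=r_j=r_{j+2n}$. They have zero mean and satisfy $\ddot r_j=V'(r_{j+1})-2V'(r_j)+V'(r_{j-1})$. We seek solutions

$$r_j(t)=u(\Omega t,x_j),\qquad x_j=\frac{\pi(j+1/2)}n,\qquad\Omega^2=(1+\nu)\omega_1^2,$$

and call $\nu>0$ the *detuning*. As in Ref. [9], we impose time-reversal symmetry, so $u(\tau,x)$ is even in each variable.

We also fix an integer $b\ge1$ and require $u(\tau+\pi b,x+\pi b)=u(\tau,x)$. The choice $b=1$ is the mirror symmetry of the lowest $q$-breather. The choice $b=2$ allows all orbits of period $2\pi/\Omega$, and larger $b$ allows longer periods. Then

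$$u=\sum_{p=(l,k)\in\Gamma}u_pe^{i(l\tau+kx)},\qquad\Gamma=\{(l,k):k\in\mathbb Z,\ 0<|k|<n,\ l\in k+\tfrac2b\mathbb Z\},$$

with $u_p$ real and even in $l$ and in $k$. We call the points of $\Gamma$ *harmonics*. Define

$$\lambda_p=\frac{l^2}{F_k^2},\qquad\nu_p=\frac1{\lambda_p}-1,\qquad d_p=1-(1+\nu)\lambda_p .$$

For $l\ne0$ we have $d_p=\lambda_p(\nu_p-\nu)$. For $l=0$ we set $\nu_p=\infty$.

Let $\langle\cdot\rangle$ be the average over time and the lattice. Put $K(u,u')=\sum\lambda_pu_pu'_p$ and $K(u)=K(u,u)$. The equations of motion read $(V'(u))_p=(1+\nu)\lambda_pu_p$. Since $V'(u)$ inherits the symmetries of $u$, the periodic orbits are the critical points of

$$\Phi(u)=\langle V(u)\rangle-\tfrac12(1+\nu)K(u).\tag1$$

The energy of an orbit, and the averaged quadratic energy in the harmonic $p$, are

$$E=n\,[\Phi(u)+(1+\nu)K(u)],\qquad E_p=\tfrac n2[1+(1+\nu)\lambda_p]u_p^2.\tag2$$

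Summing $E_p$ over all $(l,\pm k)$ gives the usual time-averaged energy $\overline E_k$ of mode $k$.

A *resonance* is a finite positive value of $\nu_p$. At that detuning, $|l|\Omega=\omega_k$. The first resonance is

$$\nu_*=\min\{\nu_p:p\in\Gamma,\ \nu_p>0\}.\tag3$$

Throughout, $\epsilon\in(0,1)$ and a large number $M$ are fixed but arbitrary. Constants $c,C>0$ may depend on $V,b,\epsilon,M$, and $n$ is large in terms of these. We write

$$\kappa=(n^2/b)^{1/3},\qquad\eta=n^{-1/5}.$$

**Lemma 1.**

(a) Every harmonic satisfies $|1-\lambda_p|\ge\big||l|-F_k\big|/|k|$. If $|k|\le\kappa$ and $|l|\ne|k|$, then $|1-\lambda_p|\ge1/(b\kappa)$.

(b) $\nu_*\le C_0n^{-3/2}$ with $C_0$ absolute. Every resonance of size $O(n^{-3/2})$ has $|k|>\kappa$.

*Proof.* (a) We have $|k|-|k|^3\theta^2/6\le F_k\le|k|$. The first claim follows by factoring $F_k^2-l^2$. For $|k|\le\kappa$ we get $|k|-F_k<1/b$, while $|l|-|k|$ is a multiple of $2/b$. This gives the second claim.

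(b) We argue as Bambah and Chowla did for sums of two squares [13]. Take the integer $m$ with $F_{n-2}-1\le m<F_{n-2}$. Let $k=n-j$ be the least positive index with $k\equiv m\pmod2$ and $F_k>m$. Then $\cos j\theta>\cos2\theta-\sin\theta$, so $j\le C\sqrt n$. Hence

$$0<F_k-m\le F_k-F_{k-2}=2\sin((j+1)\theta)\le Cn^{-1/2}.$$

Since $m\ge cn$ and $(m,k)\in\Gamma$ for every $b$, the bound follows. By (a), a resonance with $|k|\le\kappa$ is at least $1/(b\kappa)$. ∎

We take $M\ge C_0$ and work with $0<\nu\le Mn^{-3/2}$. No lower bound on $\nu$ is imposed. Our norm is

$$\|u\|^2=\sum_pw_pu_p^2,\qquad w_p=\nu+|1-\lambda_p|.$$

Derivatives and multilinear forms carry the corresponding operator norms. We have

$$\nu\le w_p,\qquad\nu\lambda_p\le w_p,\qquad|d_p|\le2w_p.\tag4$$

## III. CNOIDAL WAVES

### A. The KdV Wave

Let $\Delta=\{p\in\Gamma:|l|=|k|\le\kappa\}$, and let $P$ be the projection onto $\Delta$. Put $\gamma=\theta^2/3$ and $s=\nu/\gamma$. A function supported on $\Delta$ is a pair of counterpropagating waves,

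$$u=\gamma\,[v(x+\tau)+v(x-\tau)],\tag5$$

where $v$ is even and has zero mean. The power series of $\log(y/\sin y)$ gives $\lambda_p-1=\gamma(k^2-1)(1+O(k^2\theta^2))$ on $\Delta$. Thus, on $\Delta$,

$$w_p,\ -d_p=\gamma(k^2-1+s)\,(1+O(n^{-2/3})),\qquad\lambda_p=1+O(n^{-2/3}).\tag6$$

This leads to the KdV travelling wave equation

$$-W''+(s-1)W=W^2-\langle W^2\rangle,\tag7$$

where the average is over one period. Its classical cnoidal solution is (Appendix A)

$$W(\xi)=\sum_{k\ge1}\frac{6k}{\sinh kh}\cos k\xi,\qquad s=24\sum_{k\ge1}\frac k{e^{2kh}-1}.\tag8$$

The second equation determines $h>0$ uniquely from $s=12n^2\nu/\pi^2$. The associated energies are

$$\mathcal E_k(\nu)=\frac{\pi^4}{4n^3}\,\frac{k^2}{\sinh^2kh},\qquad\mathcal E(\nu)=\sum_{k\ge1}\mathcal E_k(\nu).\tag9$$

We write $e(\nu)=\mathcal E(\nu)/n=2\gamma^2\langle W^2\rangle$. The two limiting forms are

$$\mathcal E\simeq\frac{\pi^2\nu}{2n}\quad(n^2\nu\to0),\qquad\mathcal E\simeq\sqrt3\,\nu^{3/2}\quad(n^2\nu\to\infty).\tag{10}$$

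In the first limit, Eq. (9) reduces to the known perturbative spectrum [7]. The onset energy will turn out to be

$$\boxed{E_*=\mathcal E(\nu_*).}\tag{11}$$

On even, mean-zero, $2\pi$-periodic functions define

$$\|v\|_s^2=\sum_{k\ne0}(k^2-1+s)v_k^2,\qquad L(v_1,v_2)=(v_1,v_2)_s-2\langle Wv_1v_2\rangle,$$

and put $\sigma_s=s(1+s)^{1/4}$. The next lemma is proved in Appendix A.

**Lemma 2.** The following hold with absolute constants, for all $s>0$.

(a) $\|W\|_s\le C\sigma_s$, and $\langle W^2\rangle\asymp s\,\partial_s\langle W^2\rangle\asymp\sigma_s^2/s$.

(b) $|\langle v_1v_2v_3\rangle|\le C\sigma_s^{-1}\prod_i\|v_i\|_s$. If one factor contains only wave numbers $|k|>\kappa$, the bound holds with an extra factor $\sqrt{1+s}/\kappa$.

(c) $L$ is invertible and $\|L^{-1}\|\le C$.

### B. Transfer to the Lattice

Set $\sigma=\gamma^{3/2}\sigma_s$. Lemma 2(a) and the bound $s\le C\sqrt n$ give

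$$e(\nu)\asymp\nu e'(\nu)\asymp\sigma^2/\nu,\qquad\sigma/\nu\le Cn^{-7/8}.\tag{12}$$

Let $\Pi$ truncate a Fourier series to $|k|\le\kappa$, and let $U$ be the function (5) with $v=\Pi W$. On functions supported on $\Delta$, define

$$\Phi_0(u)=\tfrac12\sum_pd_pu_p^2+\tfrac13\langle u^3\rangle,\qquad A_0=D^2\Phi_0(U).$$

We write $Ku$ for the functional $K(u,\cdot)$.

**Lemma 3.** There is an absolute constant $C_1$ such that

$$\|U\|\le C_1\sigma,\qquad\|A_0^{-1}\|\le C_1,\qquad\|D^3\Phi_0\|\le C_1/\sigma.$$

Moreover,

$$\|D\Phi_0(U)\|\le C\eta\sigma,\qquad K(U)=e(\nu)(1+O(\eta)),\qquad2K(U,A_0^{-1}KU)=e'(\nu)(1+O(\eta)).$$

*Proof.* In the coordinates (5), $\langle u^3\rangle=2\gamma^3\langle v^3\rangle$, because $3\kappa<2n$ and $\langle v\rangle=0$. By Eq. (6), up to relative errors $O(n^{-2/3})$ in the quadratic coefficients,

$$\|u\|^2=2\gamma^3\|v\|_s^2,\qquad K(u)=2\gamma^2\langle v^2\rangle,\qquad\Phi_0=-2\gamma^3\big[\tfrac12\|v\|_s^2-\tfrac13\langle v^3\rangle\big].$$

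Lemma 2 then bounds $U$ and $D^3\Phi_0$.

The extra factor in Lemma 2(b) is $O(n^{-5/12})$, hence $O(\eta)$. Testing Eq. (7) against $W-\Pi W$ therefore gives $\|W-\Pi W\|_s\le C\eta\sigma_s$. This proves the claims about $D\Phi_0(U)$ and $K(U)$.

For the same reason, $L$ is within $O(\eta)$ of the direct sum of its restriction to the range of $\Pi$ and the identity on the complement. The restriction thus has inverse $\Pi L^{-1}\Pi+O(\eta)$. It also differs from $-A_0/(2\gamma^3)$ by $O(\eta)$, which bounds $A_0^{-1}$.

Finally, differentiating Eq. (7) gives $L(\partial_sW,v)=-\langle Wv\rangle$. Since $|\langle v_1v_2\rangle|\le\|v_1\|_s\|v_2\|_s/s$, we obtain

$$2K(U,A_0^{-1}KU)=4\gamma\langle W\partial_sW\rangle+O(\eta\gamma\sigma_s^2/s^2)=e'(\nu)(1+O(\eta)).\qquad∎$$

## IV. PERIODIC ORBITS

### A. Three-Wave Interactions

Many of the divisors $d_p$ are small. Outside $\Delta$, however, three interacting harmonics cannot all have small divisors.

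**Lemma 4.** Let $p_1,p_2,p_3\in\Gamma$, not all in $\Delta$, satisfy $\sum l_i=0$ and $\sum k_i\equiv0\pmod{2n}$. Then $w_{p_i}\ge cn^{-4/3}|k_j|$ for some $i\ne j$.

*Proof.* Order the indices so that $|k_1|\le|k_2|\le|k_3|$. If $|k_3|\le\kappa$, apply Lemma 1(a) to a harmonic outside $\Delta$.

Suppose $|k_3|>\kappa$. Either $|k_3|=|k_1|+|k_2|$ or $\sum|k_i|=2n$. Put $\theta_i=|k_i|\theta$. In both cases $|k_2|>\kappa/2$, $\ \sin\theta_3=\sin(\theta_1+\theta_2)$, and $\theta_3\le\theta_1+\theta_2<\pi$. Therefore

$$F_{k_1}+F_{k_2}-F_{k_3}=\frac4{\sin\theta}\sin\frac{\theta_1}2\sin\frac{\theta_2}2\sin\frac{\theta_1+\theta_2}2\ge\frac{c|k_1k_2k_3|}{n^2}.$$

This is the least modulus among the sums $\pm F_{k_1}\pm F_{k_2}\pm F_{k_3}$. Since $\sum l_i=0$, some $i$ has $\big||l_i|-F_{k_i}\big|\ge c|k_1k_2k_3|/n^2$. By Lemma 1(a), $w_{p_i}$ is at least $cn^{-2}$ times the product of the moduli of the other two wave numbers. One of these exceeds $\kappa/2$, and we take $j$ to be the index of the other. ∎

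Define the remainder $R$ by

$$\Phi(u)=\Phi_0(Pu)+\tfrac12\sum_{p\notin\Delta}d_pu_p^2+R(u).\tag{13}$$

**Lemma 5.** On any ball $\|u\|\le C\sigma$ we have $\|D^2R\|=O(\eta)$ and $\|DR\|=O(\eta\sigma)$.

*Proof.* Fix $k$. A bounded number of $l$ have $\big||l|-F_k\big|<1$, and for these $1/w_p\le1/\nu$. For the others, $1/w_p\le F_k^2/|l^2-F_k^2|$, which sums over $l$ to $O(n\log n)$. Hence $\sum_l1/w_p\le C/\nu$. Equation (4) and the Cauchy–Schwarz inequality now give

$$\sum_pu_p^2\le\frac{\|u\|^2}\nu,\qquad\sum_p|u_p|\le C\sqrt{\frac n\nu}\,\|u\|,\qquad\sum_p\frac{|u_p|}{\sqrt{|k|}}\le C\sqrt{\frac{\log n}\nu}\,\|u\|.\tag{14}$$

The cubic part of $R$ is $\frac13\langle u^3-(Pu)^3\rangle$. Its trilinear form is a sum of terms $\pm\frac13u_{p_1}u'_{p_2}u''_{p_3}$ over the triples of Lemma 4. For each triple,

$$1\le Cn^{2/3}w_{p_i}^{1/2}|k_j|^{-1/2}\qquad\text{for some }i\ne j.$$

Insert this bound and sum over the six pairs $(i,j)$. Apply Young's convolution inequality, with factor $j$ in $\ell^1$ and the other two in $\ell^2$. By Eq. (14), the form has norm at most $Cn^{2/3}\sqrt{\log n}/\nu$. By Eq. (12), it contributes $O(n^{-5/24}\sqrt{\log n})=O(\eta)$ to $D^2R$.

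The rest of $R$ is $\langle G(u)\rangle$, where $|G''(r)|\le Cr^2$ near zero. Equations (12) and (14) give $\sup|u|^2\le Cn^{-3/4}\nu$, so this part contributes $O(n^{-3/4})$. The bound on $DR$ follows from $DR(0)=0$. ∎

### B. Elimination of the Nonresonant Harmonics

Put $c_0=1/(4C_1^2)$ and

$$\mathcal T_\nu=\{u:\|Pu-U\|\le c_0\sigma,\ \|u-Pu\|\le M\sigma\}.$$

A *seed mode 1 orbit* is a critical point of $\Phi$ in $\mathcal T_\nu$, for some $0<\nu\le Mn^{-3/2}$. Its long-wave part resembles the cnoidal pair. Since $M$ is arbitrary, its other harmonics are allowed to hold most of the energy.

**Proposition 6.** Let $Z\subset\Gamma\setminus\Delta$ be invariant under sign changes of $l$ and $k$. Suppose that $|\nu_p-\nu|\ge\epsilon\nu$ for all $p\notin Z\cup\Delta$. Let $a$ be supported on $Z$, with $\|a\|\le M\sigma$.

Among functions $z\in\mathcal T_\nu$ that vanish on $Z$, the map $z\mapsto\Phi(a+z)$ has exactly one critical point. It is nondegenerate, is $C^1$ in $(a,\nu)$, and satisfies $\|z-U\|\le C\eta\sigma$. With $u=a+z$, put $\phi(a,\nu)=\Phi(u)$ and $J(a,\nu)=\Phi(u)+(1+\nu)K(u)$. Then

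$$D_a\phi\cdot a'=\sum_{p\in Z}d_pa_pa'_p+O(\eta\sigma\|a'\|),\qquad\partial_\nu\phi=-\tfrac12K(u),\tag{15}$$

$$J=e(\nu)+K(a)+O(\eta e(\nu)),\qquad\partial_\nu J=e'(\nu)(1+O(\eta)),\tag{16}$$

$$\sum_p\big|E_p-n\lambda_p(U_p^2+a_p^2)\big|\le C\eta\,\mathcal E(\nu).\tag{17}$$

*Proof.* Let $p\notin Z\cup\Delta$. If $\lambda_p<1/2$, then $d_p\ge1/4$ and $w_p\le2$. Otherwise

$$w_p\le\lambda_p(3\nu+|\nu_p-\nu|)\le(1+3/\epsilon)|d_p|.$$

So the operator $A=A_0\oplus\operatorname{diag}(d_p)_{p\notin Z\cup\Delta}$ has $\|A^{-1}\|\le C$.

Consider the map $z\mapsto z-A^{-1}D_z\Phi(a+z)$ on the convex set of admissible $z$. By Lemmas 3 and 5, its derivative has norm at most $C_1^2c_0+C\eta\le1/2$, and it moves $U$ by $O(\eta\sigma)$. It therefore has at most one fixed point, and it maps a ball of radius $O(\eta\sigma)$ about $U$ into itself. This proves existence and uniqueness. At the fixed point $D_z^2\Phi=A+O(\eta)$, so the implicit function theorem gives $C^1$ dependence.

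Equation (15) follows from Eqs. (1) and (13), because $\Phi$ is stationary in $z$. By Eqs. (4) and (12),

$$\sum_p\lambda_p|z_p^2-U_p^2|\le C\eta\sigma^2/\nu\le C\eta e.$$

Also $|E_p/n-\lambda_pu_p^2|\le w_pu_p^2$ and $|\Phi(u)|\le C\sigma^2$, where $\sigma^2=O(\nu e)$. With Lemma 3, these bounds give Eq. (17) and the first part of Eq. (16).

Differentiating $D_z\Phi=0$ gives

$$\partial_\nu z=(D_z^2\Phi)^{-1}Kz=A_0^{-1}KU+O(\eta\sigma/\nu).$$

Now $\partial_\nu J=\frac12K(u)+2(1+\nu)K(z,\partial_\nu z)$. The first term is $O(\nu e')$. The second is $e'(1+O(\eta))$, by Lemma 3 and Eq. (12). ∎

### C. The $q$-Breather

**Theorem 1.** For all sufficiently large $N$ the following hold.

(a) Suppose $0<\nu\le Mn^{-3/2}$ and every resonance is at distance at least $\epsilon\nu$ from $\nu$. Then there is exactly one seed mode 1 orbit with detuning $\nu$. It is a nondegenerate critical point, and

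$$\sum_{k=1}^N|\overline E_k-\mathcal E_k(\nu)|\le C\eta\,\mathcal E(\nu).$$

(b) For each $0<E\le(1-\epsilon)E_*$ there is exactly one seed mode 1 orbit with energy $E$. These orbits form a $C^1$ curve, which is the $q$-breather of mode 1. They obey the estimate in (a).

*Proof.* (a) Apply Proposition 6 with $Z$ empty. For $k\le\kappa$, the sum of $n\lambda_pU_p^2$ over the four harmonics $(\pm k,\pm k)$ is $\mathcal E_k(1+O(\eta))$. The bound on $W-\Pi W$ gives $\sum_{k>\kappa}\mathcal E_k=O(\eta\mathcal E)$. So the estimate follows from Eq. (17).

(b) By Eq. (12) there is $c>0$ with $\mathcal E((1-c)\nu_*)\ge(1-\epsilon/2)E_*$. Part (a), with $c$ in place of $\epsilon$, applies throughout $0<\nu\le(1-c)\nu_*$. By Eq. (16), the energy increases strictly along this curve, from zero to a value above $(1-\epsilon)E_*$.

Now take any seed mode 1 orbit, and apply Proposition 6 with $Z=\Gamma\setminus\Delta$. Since $K(a)\ge0$, Eq. (16) gives $E\ge(1-C\eta)\mathcal E(\nu)$. An orbit with $E\le(1-\epsilon)E_*$ thus has $\nu\le(1-c)\nu_*$ and lies on the curve.

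At fixed $N$, the curve tends to the equilibrium as $\Omega\to\omega_1$. The ratios $F_k$ are irrational for $k\ge2$ [7,8], so it is the Lyapunov family of mode 1. ∎

## V. COMPOSITE PERIODIC ORBITS

### A. Existence and Energy Sharing

**Theorem 2.** Let $N$ be sufficiently large. Let $\nu_\circ\le Mn^{-3/2}$ be a resonance such that $[(1-\epsilon)\nu_\circ,\nu_\circ)$ contains no resonance. The first resonance $\nu_*$ always qualifies. Put $E_\circ=\mathcal E(\nu_\circ)$.

For every $E\in[(1+\epsilon)E_\circ,ME_\circ]$ there is a periodic orbit of energy exactly $E$ with the following properties.

1. Its frequency is locked to the resonance: $|\nu-\nu_\circ|\le C\eta\nu_\circ$.
2. Its long-wave spectrum is that of the cnoidal pair at the resonance: $\sum_{k\le\kappa}|\overline E_k-\mathcal E_k(\nu_\circ)|\le C\eta E_\circ$.
3. The harmonics with $\nu_\circ\le\nu_p\le(1+\sqrt\eta)\nu_\circ$, all of which have $|k|>\kappa$, carry the energy $E-E_\circ+O(\sqrt\eta\,E_\circ)$.

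It is a seed mode 1 orbit once $M$ in that definition is replaced by a larger constant.

*Proof.* Put $e_\circ=e(\nu_\circ)$ and

$$Z=\{p:\nu_\circ\le\nu_p\le4\nu_\circ\},\qquad I=[(1-\epsilon/2)\nu_\circ,\,2\nu_\circ].$$

The set $Z$ is finite, and $|k|>\kappa$ on it by Lemma 1. For $\nu\in I$ and $p\notin Z$ we have $|\nu_p-\nu|\ge\epsilon\nu/4$. For $a$ supported on $Z$ we have $\|a\|^2\asymp\nu_\circ K(a)$, while $\sigma^2\asymp\nu_\circ e_\circ$. So Proposition 6, with adjusted $\epsilon$ and $M$, applies whenever $\nu\in I$ and $K(a)\le Me_\circ$.

*Fixing the energy.* By Eq. (12) we can choose $\delta\in(0,\epsilon/2]$, depending only on $\epsilon$, so that $e(I)$ contains $[(1-2\delta)e_\circ,(1+2\delta)e_\circ]$. Consider the compact shell

$$S=\{a:\ |K(a)-(E/n-e_\circ)|\le\delta e_\circ\}.$$

On $S$ we have $\epsilon e_\circ/2\le K(a)\le Me_\circ$. By Eq. (16), for each $a\in S$ the equation $J(a,\nu)=E/n$ has a unique solution $\nu(a)$ in the interior of $I$. It is $C^1$ in $a$, and

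$$e(\nu(a))=E/n-K(a)+O(\eta e_\circ).\tag{18}$$

By Eq. (12), $\nu(a)\le(1-c)\nu_\circ$ on the outer boundary of $S$, and $\nu(a)\ge(1+c)\nu_\circ$ on the inner boundary.

Define

$$\Psi(a,\nu)=\frac{\phi(a,\nu)-E/n}{\sqrt{1+\nu}},\qquad\psi(a)=\Psi(a,\nu(a)).$$

Equation (15) gives $\partial_\nu\Psi=\frac12(1+\nu)^{-3/2}(E/n-J)$. Since $J$ increases with $\nu$, it follows that

$$\psi(a)=\max_{\nu\in I}\Psi(a,\nu),\qquad D\psi(a)=\frac{D_a\phi(a,\nu(a))}{\sqrt{1+\nu(a)}}.$$

A critical point of $\psi$ is therefore a periodic orbit of energy $E$. Let $a$ minimize $\psi$ on $S$. We show that it is an interior point.

*Concentration on the lowest resonances.* Integrating Eq. (15) along a ray gives, for every $\tilde a\in S$,

$$\phi(\tilde a,\nu)=\phi(0,\nu)+\tfrac12\sum_{p\in Z}\lambda_p(\nu_p-\nu)\tilde a_p^2+O(\eta\nu_\circ e_\circ).$$

Choose $a'$ supported where $\nu_p=\nu_\circ$, with $K(a')=K(a)$. Then

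$$\Psi(a,\nu(a'))\le\psi(a)\le\psi(a')=\Psi(a',\nu(a')).$$

Comparing the two ends gives

$$0\le\sum_{p\in Z}\lambda_p(\nu_p-\nu_\circ)a_p^2\le C\eta\nu_\circ e_\circ.\tag{19}$$

*Exclusion of the boundary.* By Eqs. (15) and (19), the radial derivative at the minimizer satisfies

$$\sqrt{1+\nu(a)}\;D\psi(a)\cdot a=(\nu_\circ-\nu(a))K(a)+O(\eta\nu_\circ e_\circ).\tag{20}$$

If $a$ were on the outer boundary this would be positive, and moving inward would lower $\psi$. If $a$ were on the inner boundary it would be negative, and moving outward would lower $\psi$. Hence $a$ is interior and $D\psi(a)=0$.

Equation (20) now gives property 1. Each $\mathcal E_k$ increases with $\nu$, so

$$\sum_k|\mathcal E_k(\nu)-\mathcal E_k(\nu_\circ)|=|\mathcal E(\nu)-E_\circ|=O(\eta E_\circ).$$

With Eq. (17), this gives property 2. Equation (18) gives $nK(a)=E-E_\circ+O(\eta E_\circ)$. By Eq. (19), the harmonics with $\nu_p>(1+\sqrt\eta)\nu_\circ$ contribute $O(\sqrt\eta\,E_\circ)$ to $nK(a)$. Property 3 then follows from Eq. (17). ∎

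The proof does not need to know how many resonances lie just above $\nu_\circ$, which is why it applies to every large $N$. Since $\epsilon$ and $M$ are arbitrary, Theorems 1 and 2 show that **among seed mode 1 orbits, composite orbits first appear at the energy $(1+o(1))E_*$.**

Suppose that $\nu_\circ$ belongs to a single pair $(|l|,|k|)$ and that no other resonance lies within $\epsilon\nu_\circ$ of it. Then mode $k$ holds the fraction $1-E_\circ/E+o(1)$ of the energy. If in addition $l$ is not an integer, the orbit is of the period-multiplied kind anticipated in Ref. [9].

### B. Dependence on System Size

**Theorem 3.** For each fixed $b$:

(a) $E_*\le CN^{-9/4}$ for all large $N$.

(b) $E_*\le CN^{-3}$ for infinitely many $N$.

(c) For every $\epsilon>0$ there is $B$ such that $E_*\ge N^{-B}$ for all but $O(T^\epsilon)$ of the sizes $N\le T$.

*Proof.* Equation (10) gives $\mathcal E(\nu)\asymp\nu/n+\nu^{3/2}$. Part (a) then follows from Lemma 1(b), and part (c) from Appendix B.

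For (b), take $n=3k$. Then $F_k=1/(2\sin\theta)$, so $0<F_k-3k/\pi\le C/n$. The continued fraction of $3/\pi$ supplies infinitely many pairs with $0<3k'/\pi-m'<1/k'$. For $(m,k)=(2m',2k')\in\Gamma$ we get $0<F_k-m\le C/n$, and hence $\nu_*\le Cn^{-2}$. ∎

By (a), composite orbits occur below any given nonlinearity once the chain is long enough. By (c), their onset does not decrease exponentially with $N$.

### C. Comparison with Earlier Computations

Our theorems require large $N$, but Eq. (11) can be evaluated by hand for the 16-particle chain of Ref. [9]. For $b=1$ the first resonance is $(l,k)=(9,11)$. It has $\nu_*\approx0.0483$, so $h\approx0.62$ and $E_*\approx0.028$. Reference [9] reports this same resonance as the first, at $E\alpha^2\approx0.029$. The rapid growth of mode 11 reported there agrees with properties 2 and 3.

For $b=2$ the formula selects $(8,9)$, with $E_*\approx7\times10^{-4}$. This harmonic breaks the mirror symmetry of the breather. It produces no peak in the breather's spectrum, and a continuation that preserves the symmetry cannot detect it.

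The potential enters $E_*$ only through $\alpha$. **Long Toda chains therefore have composite orbits, with the same asymptotic onset as the $\alpha$-model.** This is consistent with integrability, since an invariant two-torus with commensurate frequencies is filled with periodic orbits. It is also consistent with the observation in Ref. [9] that the Toda breather itself develops no peaks.

## VI. CONCLUSIONS

We have proved that composite periodic orbits exist in all long fixed-end chains with a cubic interaction. Their onset is the energy of a cnoidal pair at the first resonance. Above it, the frequency and the long-wave spectrum stay fixed to leading order, and the resonant harmonics take up the remaining energy. The onset lies between two powers of $N$ for almost all $N$, and to leading order it does not depend on integrability.

Several questions remain open. If the fractional parts of $F_k$ behaved like independent uniform variables, the typical onset would be of order $N^{-3}$, but we have not proved this. Our uniqueness statement concerns seed mode 1 orbits only, and we have not computed how large $N$ must be. We construct composite orbits up to any fixed multiple of $E_*$, and not at energies independent of $N$. Their stability is not addressed. The pure $\beta$-model needs a different argument, because its leading interaction involves four waves.

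## APPENDIX A: LINEARIZATION ABOUT THE CNOIDAL WAVE

Let $\wp$ be the Weierstrass function with half-periods $\pi$ and $ih$. Its Fourier series [14] gives

$$Y(\xi):=-6\wp(\xi+ih)=W(\xi)-\tfrac12(s-1),$$

with $W$ and $s$ as in Eq. (8). The identity $\wp''=6\wp^2-g_2/2$ shows that $Y''+Y^2$ is constant, which is Eq. (7).

*Proof of Lemma 2(a) and Eq. (10).* We have $\langle W^2\rangle=18\sum_{k\ge1} k^2/\sinh^2kh$. As $h\to\infty$, the leading terms give

$$s\simeq24e^{-2h},\qquad\langle W^2\rangle\simeq3s,\qquad\partial_s\langle W^2\rangle\to3,\qquad\|W\|_s^2=O(s^2).$$

As $h\to0$, the series are Riemann sums. They give $s\simeq\pi^2/h^2$ and $\langle W^2\rangle\simeq3\pi^2/h^3$, together with

$$-\partial_hs\asymp h^{-3},\qquad-\partial_h\langle W^2\rangle\asymp h^{-4},\qquad\langle W'^2\rangle\asymp h^{-5}.$$

All these quantities are positive and continuous for $0<h<\infty$, so the claims follow.

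*Proof of Lemma 2(b).* Estimate two factors by

$$\sum|v_k|\le Cs^{-1/2}(1+s)^{1/4}\|v\|_s,\qquad\Big(\sum v_k^2\Big)^{1/2}\le s^{-1/2}\|v\|_s.$$

If three nonzero integers sum to zero, one has modulus at least 2. On such wave numbers the $\ell^2$ norm is at most $(1+s)^{-1/2}\|v\|_s$. On wave numbers above $\kappa$ it is at most $2\kappa^{-1}\|v\|_s$. Young's inequality gives both bounds.

*Proof of Lemma 2(c).* Nondegeneracy of a fixed KdV wave also underlies Refs. [5,6]. We need it at zero mean and uniformly in $s$. The operator representing $L$ is a compact perturbation of the identity and depends continuously on $s$. It is therefore enough to show that its kernel is trivial and to treat the two limits.

*The kernel.* An element of the kernel satisfies $v''+2Yv=\text{const}$. The even solutions of this equation form a two-dimensional space, parametrized by $v(0)$ and the constant. One solution is $\partial_sY$, which is periodic with mean $-1/2$. Another, obtained from the scaling $\rho^2Y(\rho\xi)$, is $2Y+\xi Y'$, which is unbounded. They span the space, and no nonzero combination is periodic with zero mean.

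*The limit $s\to0$.* Here $W=\sqrt{6s}\cos\xi+s\cos2\xi+O(s^{3/2})$. Use the orthonormal basis $\sqrt{2/(k^2-1+s)}\cos k\xi$. In this basis $L$ converges in norm to

$$\begin{pmatrix}0&-\sqrt2\\-\sqrt2&1\end{pmatrix}\oplus\mathrm{Id},$$

which is invertible.

*The limit $s\to\infty$.* Poisson summation gives

$$W=\frac{3\pi^2}{2h^2}\sum_{j\in\mathbb Z}\operatorname{sech}^2\frac{\pi(\xi-2\pi j)}{2h}-\frac3h.$$

With $y=\sqrt s\,\xi$, it follows that $W/s-\frac32\operatorname{sech}^2(y/2)\to0$ uniformly on $|y|\le\pi\sqrt s$. Up to a common constant factor, $\|v\|_s^2$ and $L(v,v)$ become

$$\int\big[v_y^2+(1-s^{-1})v^2\big]dy\qquad\text{and}\qquad\int\big[v_y^2+(1-s^{-1}-2W/s)v^2\big]dy.$$

Suppose that $s_j\to\infty$ and that unit vectors $v_j$ satisfy $Lv_j\to0$. A subsequence converges locally uniformly, and weakly in $H^1_{\rm loc}$, to an even $v\in H^1(\mathbb R)$. Test against an even, compactly supported function minus its mean. The subtracted constant has norm $O(s_j^{-1/4})$, so in the limit

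$$-v''+v-3\operatorname{sech}^2(y/2)\,v=0.$$

The decaying solutions are the multiples of the odd function $\partial_y\operatorname{sech}^2(y/2)$. Hence $v=0$. Then $\int(W/s_j)v_j^2\,dy\to0$ and $L(v_j,v_j)\to1$, a contradiction. ∎

## APPENDIX B: COUNTING NEAR-RESONANCES

For $X\subset\mathbb R^3$, let $X^{\rm alg}$ be the union of its connected semialgebraic subsets of positive dimension. The height of a rational point is the largest modulus of a numerator or denominator of its coordinates in lowest terms. Distances are in the maximum norm. We use this case of a theorem of Habegger (Ref. [15], Theorem 2), who applied his counting results to small sums of roots of unity.

*Let $X$ be closed and definable in a polynomially bounded o-minimal structure, for example the zero set of an entire real analytic function in a compact box. For each $\epsilon>0$ there are $C$ and $\mu$ such that, for all $T\ge1$, at most $CT^\epsilon$ rational points of height at most $T$ lie at distance less than $T^{-\mu}$ from $X$ and at least $T^{-2}$ from $X^{\rm alg}$.*

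Take

$$X=\{(x,y,z)\in[0,1]\times[0,\tfrac12]\times[0,1]:\ y\sin(\pi x/2)=\sin(\pi z/2)\}.$$

We claim that $X^{\rm alg}\subset\{z=0\}$. Otherwise $X$ contains a nonconstant arc with $z>0$, parametrized by real algebraic functions. On it,

$$y\,e^{i\pi x/2}-y\,e^{-i\pi x/2}=e^{i\pi z/2}-e^{-i\pi z/2}.$$

Exponentials of algebraic functions with pairwise nonconstant differences are linearly independent over the algebraic functions. This classical fact also follows from Ref. [16].

If $z$ is nonconstant, the term $e^{i\pi z/2}$ must cancel against exactly one term on the left. That forces $|y|=1$, which is excluded. If $z$ is constant and $x$ is not, independence forces $y=0$, contrary to $z>0$. If both are constant, so is $y$. This proves the claim.

Now let $n\le T$ be large, and let $(l,k)$ with $l,k>0$ realize $\nu_*$. By Lemma 1, $k>\kappa$, so $F_k\ge2$ and $(k/n,1/F_k,1/n)\in X$. The rational point $(k/n,1/l,1/n)$ is within $\nu_*$ of this point. It has height at most $bT$, and its distance from $X^{\rm alg}$ is at least $1/T$. Different $n$ give different points.

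Hence $\nu_*\ge(bT)^{-\mu}$ for all but $O(T^\epsilon)$ values $n\le T$. Summing over dyadic ranges gives $\nu_*\ge(2bn)^{-\mu}$, with an exceptional set of the same order. Since $E_*\ge c\nu_*/n$, Theorem 3(c) follows. ∎

## REFERENCES

1. E. Fermi, J. Pasta, and S. Ulam, with M. Tsingou, Los Alamos Report LA-1940 (1955).
2. N. J. Zabusky and M. D. Kruskal, Phys. Rev. Lett. **15**, 240 (1965).
3. D. Bambusi and A. Ponno, "On metastability in FPU," Commun. Math. Phys. **264**, 539 (2006).
4. D. Bambusi and A. Ponno, "Long time stability of low-frequency packets of modes at finite total energy," arXiv:2609.23119 (2026).
5. G. Friesecke and R. L. Pego, "Solitary waves on FPU lattices: I," Nonlinearity **12**, 1601 (1999).
6. G. Friesecke and A. Mikikits-Leitner, "Cnoidal waves on Fermi–Pasta–Ulam lattices," arXiv:1208.2805.
7. S. Flach, M. V. Ivanchenko, and O. I. Kanakov, Phys. Rev. Lett. **95**, 064102 (2005); Phys. Rev. E **73**, 036618 (2006).
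8. T. Penati and S. Flach, "Tail resonances of FPU q-breathers and their impact on the pathway to equipartition," Chaos **17**, 023102 (2007).
9. N. Karve, N. Rose, and D. Campbell, "Periodic orbits in Fermi–Pasta–Ulam–Tsingou systems," arXiv:2406.10790 (2024).
10. J. Bourgain, Geom. Funct. Anal. **3**, 209 (1993).
11. Y. Hong, C. Kwak, and C. Yang, Arch. Ration. Mech. Anal. **240**, 1091 (2021); Y. Hong and J. Jang, arXiv:2609.30668 (2026).
12. P. H. Rabinowitz, "A bifurcation theorem for potential operators," J. Funct. Anal. **25**, 412 (1977).
13. R. P. Bambah and S. Chowla, Proc. Nat. Inst. Sci. India **13**, 101 (1947).
14. NIST Digital Library of Mathematical Functions, §23.8.
15. P. Habegger, "Diophantine approximations on definable sets," Selecta Math. **24** (2018); arXiv:1608.04547.
16. J. Ax, "On Schanuel's conjectures," Ann. of Math. **93**, 252 (1971).
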